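\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Liouville theorems and universal estimates\\
for cooperative parabolic Lotka-Volterra systems\\
with unequal diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of the parabolic Lotka-Volterra system for two
strongly cooperating species with arbitrary positive diffusion coefficients.
If the space dimension satisfies $n\leq5$, we prove that the associated
scaling invariant system has no nontrivial entire solution in the whole space
or in a half-space. Consequently, solutions of the Dirichlet or Neumann
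problem on a time interval $(0,T)$ obey the universal bound
$$u(x,t)+v(x,t)\leq C\bigl(1+t^{-1}+(T-t)^{-1}\bigr).$$
This gives the optimal blow-up rate and, for time-periodic coefficients,
positive periodic solutions. The restriction on $n$ is sharp. Quittner
obtained such results for equal diffusion coefficients, when the components
of entire solutions are proportional. We replace this reduction by a new local
energy, which exists for every ratio of the diffusion coefficients.
\end{abstract}

\section{Introduction} \label{intro}

This paper deals with nonnegative solutions of the system
\begin{equation} \label{lv}
\left.\begin{aligned}
u_t-d_1\Delta u &= u(a_1-b_1u+c_1v), \\
v_t-d_2\Delta v &= v(a_2-b_2v+c_2u),
\end{aligned}\quad\right\}
\qquad x\in \Omega, \ t\in(0,T),
\end{equation}
where $\Omega\subset\R^n$ is open, $T\in(0,\infty]$, $d_1,d_2>0$, the
reaction coefficients are bounded, and
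\begin{equation} \label{bc}
b_1,b_2,c_1,c_2>0, \qquad c_1c_2>b_1b_2.
\end{equation}
The Dirichlet and Neumann conditions are always the homogeneous ones,
$u=v=0$ and $u_\nu=v_\nu=0$ on $\partial\Omega\times(0,T)$.
For bounded $\Omega$, the first Dirichlet eigenvalue of $-\Delta$ is
denoted by $\Lambda_1$. A solution is a nonnegative pair which belongs
locally to $W^{2,1}_p$ for all $p<\infty$ (up to $\partial\Omega$ if a
boundary condition is imposed) and satisfies the equations almost
everywhere. Classical solutions are included.

Under \eqref{bc}, cooperation outweighs self-limitation and some solutions
blow up in finite time; see \cite{Lin,LNN}. Global solutions may exist as
well. For instance, if $\Omega$ is bounded, the coefficients are constant,
$a_i<d_i\Lambda_1$ and $n\leq5$, then the Dirichlet problem has a positive
steady state \cite{Lou}. One would like to know the rate of blow-up, and
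whether the threshold solutions, which separate blow-up from global
existence, remain bounded.

For $d_1=d_2$ and $n\leq5$, Quittner \cite{Q16} answered both questions by
proving the estimate
\begin{equation} \label{est}
u(x,t)+v(x,t)\leq C\bigl(1+t^{-1}+(T-t)^{-1}\bigr)
\end{equation}
with $C$ independent of the solution and of $T$. He also deduced the
existence of periodic solutions. His proof rests on a Liouville theorem for
the scaling invariant part of \eqref{lv}. By the maximum principle, bounded
entire solutions satisfy $u=Kv$ (cf.\ \cite{MSS} for elliptic systems), so
that the scalar theorems of \cite{BV,PQS2} apply. Optimal parabolic Liouville
theorems have since been proved for the nonlinear heat equation, for gradient
systems, and for further systems with proportional components
\cite{Q21,Q22,QS}. All of them concern equal diffusion coefficients.

If $d_1\ne d_2$, then the rays $u=Kv$ are not invariant, and the usual energy
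is unavailable because the reaction terms are not a gradient. To our
knowledge, the upper blow-up rate for general $d_1,d_2$ was known only for
$n=1$; see \cite{Lin} and the discussion in \cite{Q16}.

We prove \eqref{est} for all $d_1,d_2>0$ in the whole optimal range
$n\leq5$. The main new ingredient is Proposition~\ref{prop-energy}. It shows
that the scaling invariant system has a local energy which dissipates
$u_t^2+v_t^2$ and scales like the energy of the equation $u_t-\Delta u=u^2$.
To pass from this energy to a Liouville theorem, we adapt the level set
method which Guo, Ouyang and Xie \cite{GOX} recently introduced for the fully
fractional heat equation. Their method needs no monotonicity formula in
similarity variables, and this matters when there are two different heat
kernels.

\section{Main results} \label{results}

We allow variable diffusion coefficients and bounded source terms:
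\begin{equation} \label{lvh}
\left.\begin{aligned}
u_t-d_1\Delta u &= u(a_1-b_1u+c_1v)+h_1, \\
v_t-d_2\Delta v &= v(a_2-b_2v+c_2u)+h_2,
\end{aligned}\quad\right\}
\qquad x\in \Omega, \ t\in(0,T).
\end{equation}
Let $\eps_0,M_0>0$, and let $\omega_0:[0,\infty)\to[0,\infty)$ be continuous
and nondecreasing with $\omega_0(0)=0$. As in \cite{Q16}, let ${\cal F}$ be
the set of functions $\phi:\Omega\times(0,\infty)\to[\eps_0,M_0]$ such that
$|\phi(x,t)-\phi(y,s)|\leq\omega_0(|x-y|+|t-s|)$. Our hypothesis is
\begin{equation} \label{hyp}
d_i,b_i,c_i\in{\cal F},\quad \|a_i\|_\infty,\|h_i\|_\infty\leq M_0
\quad(i=1,2),\qquad c_1c_2\geq b_1b_2+\eps_0.
\end{equation}
We use the convention $1/\infty=0$ and $\dist(x,\emptyset)=\infty$.

\begin{theorem} \label{thm-ub}
Let $n\leq5$, let $\Omega\subset\R^n$ be open and $T\in(0,\infty]$, and
assume \eqref{hyp}.
\begin{itemize}
\item[\rm(i)] There is $C=C(\eps_0,M_0,\omega_0)$ such that every solution
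of \eqref{lvh} satisfies
\begin{equation} \label{est-int}
u(x,t)+v(x,t)\leq C\bigl(1+t^{-1}+(T-t)^{-1}
+\dist^{-2}(x,\partial\Omega)\bigr)
\end{equation}
in $\Omega\times(0,T)$. No initial or boundary condition is needed.
\item[\rm(ii)] If $\Omega$ is uniformly of class $C^2$, then every solution
of the Dirichlet or Neumann problem for \eqref{lvh} satisfies \eqref{est} in
$\Omega\times(0,T)$, with $C=C(\Omega,\eps_0,M_0,\omega_0)$.
\item[\rm(iii)] If $a_i=h_i=0$ and $d_i,b_i,c_i$ are constants, then the
term $1$ can be omitted in \eqref{est-int}.
\end{itemize}
\end{theorem}

Part (ii) says that blow-up always occurs at the rate of the ordinary
differential equation $y'=y^2$. It also bounds all global solutions for
$t\geq1$ by one constant. This bound passes to limits of global solutions,
so threshold solutions are global and bounded.

Our second result concerns coefficients which are periodic in time.

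\begin{theorem} \label{thm-per}
Let $n\leq5$, let $\Omega\subset\R^n$ be a bounded $C^2$ domain, and let
$d_1,d_2,T$ be positive constants. Suppose that
$a_i,b_i,c_i\in C(\overline\Omega\times\R)$ are $T$-periodic in $t$, and that
\eqref{bc} and $a_i<d_i\Lambda_1$ $(i=1,2)$ hold on
$\overline\Omega\times\R$. Then the Dirichlet problem for \eqref{lv} has a
$T$-periodic solution with $u,v>0$ in $\Omega\times\R$.
\end{theorem}

Both theorems follow from a Liouville theorem for the system
\begin{equation} \label{lv0}
\left.\begin{aligned}
u_t-d_1\Delta u &= u(-b_1u+c_1v) \\
v_t-d_2\Delta v &= v(-b_2v+c_2u)
\end{aligned}\quad\right\}\qquad\hbox{in }X\times\R,
\end{equation}
where $X=\R^n$ or $X=\R^n_+:=\{x\in\R^n:x_1>0\}$.

\begin{theorem} \label{thm-liouv}
Let $n\leq5$, let $d_1,d_2$ be positive constants, and let the constants
$b_i,c_i$ satisfy \eqref{bc}. Let $(u,v)$ be a solution of \eqref{lv0},
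subject to the Dirichlet or Neumann condition if $X=\R^n_+$.
Then $u\equiv v\equiv0$.
\end{theorem}

No growth condition is imposed here, not even in the Dirichlet case.
For $d_1=d_2$, Theorems \ref{thm-ub}--\ref{thm-liouv} reduce essentially to
the results of \cite{Q16} on the Lotka-Volterra system.

The bound on $n$ is optimal for every choice of $d_1,d_2$. Indeed, put
\begin{equation} \label{k}
k_1:=\frac{b_2d_1+c_1d_2}{c_1c_2-b_1b_2},\qquad
k_2:=\frac{b_1d_2+c_2d_1}{c_1c_2-b_1b_2},
\end{equation}
so that $c_1k_2-b_1k_1=d_1$ and $c_2k_1-b_2k_2=d_2$. If $n\geq6$, then
$\psi(x):=24(1+x_1^2+\dots+x_6^2)^{-2}$ solves $-\Delta\psi=\psi^2$. Hence
$\lambda^2\psi(\lambda x)(k_1,k_2)$ solves \eqref{lv0} in $\R^n\times\R$ for
every $\lambda>0$, and both Theorem~\ref{thm-liouv} and \eqref{est-int} fail.
They also fail, in every dimension, if $b_1b_2=0$ or $c_1c_2=b_1b_2$, since
there are then arbitrarily large constant solutions.

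We do not treat negative coefficients $b_i$ (cf.\ \cite[Remark 7]{Q16}). Nor
do we treat the general power nonlinearities of \cite[Theorem 3]{Q16}, apart
from the cubic case in Remark~\ref{rem-cubic}.

\section{Liouville theorems} \label{sec-lt}

In this section the coefficients are constant. By symmetry we may assume
$d_1\leq d_2$. We replace $(u,v,t)$ by $(u/k_1,v/k_2,d_1t)$, with $k_i$ from
\eqref{k}. Then \eqref{lv0} becomes
\begin{equation} \label{norm}
\begin{aligned}
u_t-\Delta u &= f_1:=u(\gamma_1v-\beta_1u), \\
\sigma v_t-\Delta v &= f_2:=v(\gamma_2u-\beta_2v),
\end{aligned}
\end{equation}
where
$$\sigma:=d_1/d_2\in(0,1],\qquad \beta_i:=b_ik_i/d_i>0,\qquad
\gamma_i:=1+\beta_i.$$
By parabolic regularity, solutions are smooth, up to a flat boundary on which
they vanish. We write
$$U:=(u,v),\qquad w:=u-v,\qquad w_\pm:=\max(\pm w,0),\qquad
B:=\beta_1u+\beta_2v.$$
Since $f_2-f_1=Bw$, subtracting the equations gives
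\begin{equation} \label{eq-w}
(1-\sigma)u_t+\sigma w_t-\Delta w+Bw=0.
\end{equation}

The next proposition holds in every dimension.

\begin{proposition} \label{prop-energy}
There exist functions $W,A_1,A_2\in C^1([0,\infty)^2)$, depending only on
$\sigma,\beta_1,\beta_2$ and homogeneous of degree $3,2,2$, respectively,
with the following property. If $U$ is a solution of \eqref{norm} and
\begin{align*}
e&:=\frac{|\nabla u|^2}{2\gamma_1}+\frac{|\nabla v|^2}{2\gamma_2}+W(U),\\
j&:=\Bigl(\frac{u_t}{\gamma_1}+A_1(U)\Bigr)\nabla u
  +\Bigl(\frac{v_t}{\gamma_2}+A_2(U)\Bigr)\nabla v,
\end{align*}
then
\begin{equation} \label{diss}
e_t-\Div j\leq-\frac{7}{16\gamma_1}\,u_t^2-\frac{\sigma}{\gamma_2}\,v_t^2.
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1: The defect in the usual energy identity.}
Multiply the equations in \eqref{norm} by $u_t/\gamma_1$ and $v_t/\gamma_2$
and add them. Since
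$$uv(u_t+v_t)+\tfrac12w^2u_t
=\partial_t\bigl(\tfrac16u^3+\tfrac12uv^2\bigr),$$
we get
\begin{equation} \label{id1}
\partial_te_0-\Div j_0+\frac{u_t^2}{\gamma_1}+\frac{\sigma v_t^2}{\gamma_2}
+\frac12w^2u_t=0,
\end{equation}
where
\begin{gather*}
e_0:=\frac{|\nabla u|^2}{2\gamma_1}+\frac{|\nabla v|^2}{2\gamma_2}
+\frac{\beta_1u^3}{3\gamma_1}+\frac{\beta_2v^3}{3\gamma_2}
-\frac{u^3}6-\frac{uv^2}2,\\
j_0:=\frac{u_t\nabla u}{\gamma_1}+\frac{v_t\nabla v}{\gamma_2}.
\end{gather*}
We have to control the term $\frac12w^2u_t$. If $\phi\in C^1(\R)$ and
$\Phi(w):=\int_0^w\phi$, then multiplying \eqref{eq-w} by $\phi(w)$ yields
\begin{equation} \label{id2}
\sigma\partial_t\Phi(w)-\Div(\phi\nabla w)
+(1-\sigma)\phi u_t+\phi'|\nabla w|^2+Bw\phi=0.
\end{equation}

If $\sigma=1$, take $\phi(w)=\kappa w|w|$ with
$\kappa\min(\beta_1,\beta_2)=\gamma_1/9$. Then $\phi'\geq0$ and
$Bw\phi\geq\gamma_1w^4/9$. Moreover,
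$\frac12w^2u_t+\frac{\gamma_1}9w^4\geq-\frac9{16\gamma_1}u_t^2$, so the sum
of \eqref{id1} and \eqref{id2} gives \eqref{diss}.

From now on let $\sigma<1$ and
$$\phi(w):=\frac12w_+^2-\frac1{2(1-\sigma)}w_-^2.$$
This choice cancels the defect where $w\leq0$. Where $w>0$ we need a further
multiplier, a regularization of the Picone-type test function $w^3/v$.

\medskip
{\it Step 2: A third identity.}
Let $\eps\in(0,1)$, to be fixed in Step 3. For $u>v\geq0$ put
$$\xi:=\frac{w}{v+\eps w}\in(0,1/\eps],\qquad
\theta:=\frac{v}{v+\eps w}\in[0,1),\qquad
\Psi(u,v):=\frac{w^3}{v+\eps w},$$
and put $\Psi(u,v):=0$ for $u\leq v$. The function
$$g(\xi):=3\xi-\eps\xi^2$$
is increasing and concave on $[0,1/\eps]$, and
$2\xi\leq g(\xi)\leq3\xi$ there. For $u>v$ we have
\begin{equation} \label{dPsi}
\Psi_u=wg(\xi),\qquad \Psi_v=-w\bigl(g(\xi)+\xi^2\bigr).
\end{equation}
These derivatives are $O(w)$, so $\Psi\in C^1([0,\infty)^2)$. The function
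$$H(u,v):=\int_v^u\Psi(u,y)\,dy$$
is of class $C^1$, is homogeneous of degree $3$, vanishes for $u\leq v$, and
satisfies $H_v=-\Psi$. Hence $-\Psi v_t=\partial_tH(U)-H_uu_t$. Multiplying
the second equation in \eqref{norm} by $-\Psi$, we obtain
\begin{equation} \label{id3}
\sigma\partial_tH(U)+\Div(\Psi\nabla v)
-\sigma H_uu_t-\nabla v\cdot\nabla\Psi+f_2\Psi=0.
\end{equation}
Here $\nabla\Psi$ is the spatial gradient of $\Psi(U)$.

Now add \eqref{id1}, \eqref{id2} and $\frac49$ times \eqref{id3}. With
$$e:=e_0+\sigma\Phi(w)+\tfrac49\sigma H,\qquad
A_1:=\phi(w),\qquad A_2:=-\phi(w)-\tfrac49\Psi,$$
the result is $e_t-\Div j+D=0$, where
\begin{align*}
D&:=\frac{u_t^2}{\gamma_1}+\frac{\sigma v_t^2}{\gamma_2}+Pu_t
+\Bigl(\phi'|\nabla w|^2-\frac49\nabla v\cdot\nabla\Psi\Bigr)
+\Bigl(Bw\phi+\frac49f_2\Psi\Bigr),\\
P&:=\frac12w^2+(1-\sigma)\phi-\frac49\sigma H_u.
\end{align*}
At points where $w\leq0$ we have $P=\Psi=0$, $\nabla\Psi=0$, $\phi'\geq0$
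and $w\phi\geq0$, so \eqref{diss} holds there. In the rest of the proof we
consider points where $w>0$. At such points
$$P=\Bigl(1-\frac\sigma2\Bigr)w^2-\frac49\sigma H_u.$$

\medskip
{\it Step 3: Choice of $\eps$.}
We choose $\eps$ so that $P$ vanishes for $v=0$, and show that then
\begin{equation} \label{P}
0\leq P\leq\theta w^2.
\end{equation}
By \eqref{dPsi} and the substitution $y=u-sw$,
$$H_u=\int_v^u\Psi_u(u,y)\,dy=w^2\int_0^1s\,g(\xi_s)\,ds,\qquad
\xi_s:=\frac{sw}{v+(1-s+\eps s)w}.$$
Set
$$\xi_s^0:=\frac{s}{1-s+\eps s}\in[0,1/\eps],\qquad
J(\eps):=\int_0^1s\,g(\xi_s^0)\,ds.$$
The function $J$ is continuous on $(0,1]$ and $J(1)=3/4$. Since
$g(\xi)\geq2\xi$, we also have $J(\eps)\to\infty$ as $\eps\to0$. Because
$9(2-\sigma)/(8\sigma)>3/4$, we can fix $\eps\in(0,1)$ such that
\begin{equation} \label{eps}
\frac49\sigma J(\eps)=1-\frac\sigma2.
\end{equation}
The inequality $1-s+\eps s\geq\eps$ gives, for $s\in(0,1]$,
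$$1\geq\frac{\xi_s}{\xi_s^0}=\frac{(1-s+\eps s)w}{v+(1-s+\eps s)w}
\geq\frac{\eps w}{v+\eps w}=1-\theta.$$
As $g$ is increasing and concave with $g(0)=0$, it follows that
$(1-\theta)g(\xi_s^0)\leq g(\xi_s)\leq g(\xi_s^0)$. Thus
$$(1-\theta)J(\eps)w^2\leq H_u\leq J(\eps)w^2,$$
and \eqref{eps} yields $0\leq P\leq(1-\sigma/2)\theta w^2$. This proves
\eqref{P}.

\medskip
{\it Step 4: The lower bound for $D$.}
By \eqref{dPsi}, $\nabla\Psi=w(g(\xi)\nabla w-\xi^2\nabla v)$. Since
$\phi'=w$ and $0\leq g(\xi)\leq3\xi$,
$$\phi'|\nabla w|^2-\frac49\nabla v\cdot\nabla\Psi
\geq w\Bigl(|\nabla w|-\frac23\xi|\nabla v|\Bigr)^2\geq0.$$
Next, $B\geq\beta_1w$ and $f_2=v(u+\beta_2w)\geq vw$. By \eqref{P} we have
$P^2\leq\theta w^4\leq w^4$, and therefore
$$Bw\phi+\frac49f_2\Psi\geq\frac{\beta_1}2w^4+\frac49\theta w^4
\geq\frac49(1+\beta_1)P^2=\frac49\gamma_1P^2.$$
Finally, $Pu_t+\frac49\gamma_1P^2\geq-\frac{9}{16\gamma_1}u_t^2$. Hence
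$D\geq\frac7{16\gamma_1}u_t^2+\frac\sigma{\gamma_2}v_t^2$, which is
\eqref{diss}.
\end{proof}

For $z=(x,t)$ let $Q(z,r):=B_r(x)\times(t-r^2,t+r^2)$. This is the open ball
for the metric $\max(|x-y|,|t-s|^{1/2})$. We need the following form of the
doubling lemma \cite[Lemma 5.1]{PQS1}.

\begin{lemma} \label{lem-doub}
Let $Y\subset\R^{n+1}$, $N:Y\to[0,\infty)$, $L>0$, $z\in Y$ and $N(z)>0$.
If $N$ is bounded on $Y\cap Q(z,2L/N(z))$, then there is $z'\in Y$ such that
$N(z')\geq N(z)$,
$$Q(z',L/N(z'))\subset Q(z,2L/N(z)),\qquad
N\leq2N(z')\ \hbox{ in }Y\cap Q(z',L/N(z')).$$
\end{lemma}

\begin{proof}
Start with $z_0=z$. As long as possible, choose
$z_{k+1}\in Y\cap Q(z_k,L/N(z_k))$ with $N(z_{k+1})>2N(z_k)$. The balls
$Q(z_k,2L/N(z_k))$ are nested. Since $N$ is bounded on the first of them, the
process stops, and its last point is the required $z'$.
\end{proof}

We also use the following elliptic fact, which is the time-independent case
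of \cite[Theorem 3]{Q16} with $q=r=1$ (see also \cite{Lou,MSS}).
\begin{itemize}
\item[(E)] If $n\leq5$, then the system $-\Delta u=f_1$, $-\Delta v=f_2$ has
no nontrivial bounded nonnegative solution in $\R^n$, and none in $\R^n_+$
under the Dirichlet condition.
\end{itemize}
Note that the hypothesis $\gamma_1\gamma_2>\beta_1\beta_2$ of that theorem
holds, and that $\sigma$ plays no role in (E).

The next lemma and the subsequent level set argument follow the scheme of
\cite{GOX}. We include the gradient in the quantity whose level sets are
measured, and we localize the iteration. This covers half-spaces and
unbounded solutions at once. Set
$$M=M[U]:=|U|^{1/2}+|\nabla U|^{1/3},$$
and let $Q^X(z,r):=Q(z,r)\cap(X\times\R)$.

\begin{lemma} \label{lem-low}
Let $n\leq5$ and let $U$ solve \eqref{norm} in $X\times\R$, with the
Dirichlet condition if $X=\R^n_+$. Then there exist $L,\delta>0$ such that,
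for all $z\in\overline X\times\R$ and $\mu>0$ with $M(z)\geq\mu$,
\begin{equation} \label{low}
\iint_{Q^X(z,2L/\mu)}|U_t|^2\,dx\,dt\geq\delta\mu^{6-n}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. Then for each $k\in{\mathbb N}$ there are $z_k,\mu_k$ with
$M(z_k)\geq\mu_k$ for which \eqref{low} fails with $L=k$ and $\delta=1/k$.
Apply Lemma~\ref{lem-doub} with $Y=\overline X\times\R$, $N=M$ and $L=k$. It
gives points $(x_k,t_k)$ with $m_k:=M(x_k,t_k)\geq\mu_k$. The functions
$$V_k(y,s):=m_k^{-2}U(x_k+y/m_k,\,t_k+s/m_k^2)$$
solve \eqref{norm} in $X_k\times\R$, where $X_k:=m_k(X-x_k)$, and vanish on
$\partial X_k\times\R$. They satisfy $M[V_k](0,0)=1$ and $M[V_k]\leq2$ in
$Q^{X_k}(0,k)$. Moreover,
$$\iint_{Q^{X_k}(0,k)}|\partial_sV_k|^2\,dy\,ds
\leq m_k^{n-6}\iint_{Q^X(z_k,2k/\mu_k)}|U_t|^2\,dx\,dt\leq\frac1k.$$

Along a subsequence, $\dist(0,\partial X_k)$ either tends to infinity or has
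a finite limit. In the second case we translate $X_k$ to $\R^n_+$. By the
interior and boundary $L^p$ and Schauder estimates \cite{Lieb}, a subsequence
of $V_k$ converges locally in $C^{2,1}$, up to the boundary, to a bounded
solution $V$ in $\R^n\times\R$ or to a bounded solution of the Dirichlet
problem in $\R^n_+\times\R$. We have $V_s\equiv0$, and $M[V]=1$ at some
point. This contradicts (E).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-liouv}]
Even reflection reduces the Neumann problem to the case $X=\R^n$. So let $U$
be as in Lemma~\ref{lem-low}, and put
$$Q_\rho:=Q^X(0,\rho),\qquad I(\rho):=\iint_{Q_\rho}|U_t|^2\,dx\,dt<\infty.$$
Let $R,\rho,\ell>0$ satisfy $\rho+2\ell\leq2R$. The constants $C$ below do
not depend on $R,\rho,\ell$.

Choose a cut-off function $\zeta\in C_c^\infty(Q(0,\rho+\ell))$ with
$0\leq\zeta\leq1$, $\zeta=1$ on $Q(0,\rho)$, $|\nabla\zeta|\leq C/\ell$ and
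$|\zeta_t|\leq C/\ell^2$. The quantities in Proposition~\ref{prop-energy}
satisfy
$$|e|\leq CM^6,\qquad |j|\leq C(M^3|U_t|+M^7).$$
In addition, $j=0$ on $\partial X\times\R$, because $U=U_t=0$ there. We
multiply \eqref{diss} by $\zeta^2$ and integrate by parts to get
$$\iint\zeta^2|U_t|^2\leq C\iint_{Q_{\rho+\ell}}
\bigl(\ell^{-2}M^6+\ell^{-1}\zeta M^3|U_t|+\ell^{-1}M^7\bigr).$$
Young's inequality and the bound $\ell^{-2}M^6\leq\ell^{-8}+\ell^{-1}M^7$
then give
\begin{equation} \label{cacc}
I(\rho)\leq C\ell^{-1}\iint_{Q_{\rho+\ell}}M^7+C\ell^{-8}R^{n+2}.
\end{equation}

Next let $\mu\geq2L/\ell$ and $E_\mu:=\{z\in Q_{\rho+\ell}:M(z)>\mu\}$.
For $z\in E_\mu$ we have $Q^X(z,2L/\mu)\subset Q_{\rho+2\ell}$. Integrating
\eqref{low} over $z\in E_\mu$ and using Fubini's theorem, we find
$$\delta\mu^{6-n}|E_\mu|\leq|Q(0,2L/\mu)|\,I(\rho+2\ell),
\qquad\hbox{so that}\qquad |E_\mu|\leq C\mu^{-8}I(\rho+2\ell).$$
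Consequently, for any $K\geq\max(2L,1)$,
\begin{align*}
\iint_{Q_{\rho+\ell}}M^7
&\leq(K/\ell)^7|Q_{\rho+\ell}|+7\int_{K/\ell}^\infty\mu^6|E_\mu|\,d\mu\\
&\leq CK^7\ell^{-7}R^{n+2}+C\ell K^{-1}I(\rho+2\ell),
\end{align*}
with $C$ independent of $K$. We insert this into \eqref{cacc} and fix $K$
large enough to obtain
$$I(\rho)\leq2^{-9}I(\rho+2\ell)+C\ell^{-8}R^{n+2}.$$
Taking $\rho=\rho_k:=(2-2^{-k})R$ and $\ell=2^{-k-2}R$, we get
$$I(\rho_k)\leq2^{-9}I(\rho_{k+1})+C2^{8k}R^{n-6},\qquad k=0,1,2,\dots$$
Since $I(\rho_k)\leq I(2R)<\infty$, iteration yields
$$I(R)\leq CR^{n-6}\qquad\hbox{for all }R>0.$$
As $n\leq5$, letting $R\to\infty$ shows that $U_t\equiv0$. Now \eqref{low}
forces $M\equiv0$, and so $U\equiv0$.
\end{proof}

\begin{remark} \label{rem-cubic} \rm
The same argument applies, for $n\leq3$ and all $d_1,d_2>0$, to the cubic
system with right-hand sides $u(c_1v^2-b_1u^2)$ and $v(c_2u^2-b_2v^2)$ under
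\eqref{bc}. This system has a gradient structure, so
Proposition~\ref{prop-energy} is replaced by the usual energy identity, with
multipliers $u_t/c_1$ and $v_t/c_2$. The analogue of (E) is contained in
\cite[Theorem 3]{Q16}. With $M:=|U|+|\nabla U|^{1/2}$, the right-hand side of
\eqref{low} becomes $\delta\mu^{4-n}$, and that of \eqref{cacc} becomes
$C\ell^{-2}\iint M^4$. One obtains
$|E_\mu|\leq C\mu^{-6}I(\rho+2\ell)$ and $I(R)\leq CR^{n-4}$, whence
$U\equiv0$.
\end{remark}

\section{Universal estimates} \label{sec-ue}

\begin{proof}[Proof of Theorem~\ref{thm-ub}]
We use the rescaling method of \cite{PQS2}, as in \cite{Q16}. Put
$N:=(u+v)^{1/2}$. In cases (i) and (iii) let
$$Y:=\Omega\times(0,T),\qquad
r(x,t):=\min\bigl\{\sqrt t,\sqrt{T-t},\dist(x,\partial\Omega)\bigr\}.$$
In case (ii) let $Y:=\overline\Omega\times(0,T)$ and
$r(x,t):=\min\{\sqrt t,\sqrt{T-t}\}$. Let $\eta:=1$ in cases (i) and (ii),
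and $\eta:=0$ in case (iii). We have to show that $N\leq C(\eta+1/r)$ in $Y$.

If this is false, then there are admissible data, solutions $U_k$ and points
$z_k\in Y_k$ such that
$$N_k(z_k)>2k\bigl(\eta+1/r_k(z_k)\bigr).$$
In case (ii) the set $\Omega$ is fixed, and we may assume that all $U_k$
satisfy the same type of boundary condition. Since
$2k/N_k(z_k)<r_k(z_k)$, the set $Y_k\cap Q(z_k,2k/N_k(z_k))$ lies in a
compact subset of $Y_k$. Thus Lemma~\ref{lem-doub} applies with $L=k$. Let
$(x_k,t_k)$ be the point it provides, and set
$$\lambda_k:=1/N_k(x_k,t_k),\qquad
V_k(y,s):=\lambda_k^2U_k(x_k+\lambda_ky,\,t_k+\lambda_k^2s).$$
In cases (i) and (iii), $V_k$ is defined in all of $Q(0,k)$. In case (ii) it
is defined in the part of $Q(0,k)$ where $y\in\overline\Omega_k$, with
$\Omega_k:=(\Omega-x_k)/\lambda_k$. The sum of its components is at most $4$
there, and equals $1$ at the origin.

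The pair $V_k$ solves \eqref{lvh} with coefficients
$d_i,b_i,c_i,\lambda_k^2a_i,\lambda_k^4h_i$, evaluated at
$(x_k+\lambda_ky,t_k+\lambda_k^2s)$. In cases (i) and (ii) we have
$\lambda_k\to0$. In case (iii) the coefficients are constant and $a_i=h_i=0$.
So in all cases, by \eqref{hyp} and after passing to a subsequence, the
rescaled $d_i,b_i,c_i$ converge locally uniformly to positive constants
satisfying \eqref{bc}, while the rescaled $a_i,h_i$ tend to zero.

Suppose first that we are in case (i) or (iii), or that
$\dist(0,\partial\Omega_k)\to\infty$ along a subsequence. The interior
$W^{2,1}_p$ estimates \cite{Lieb} hold uniformly, since the diffusion
coefficients have a common modulus of continuity. Hence a subsequence of
$V_k$ converges locally uniformly to a nontrivial solution of \eqref{lv0} in
$\R^n\times\R$. This contradicts Theorem~\ref{thm-liouv}.

Otherwise we are in case (ii) and $\dist(0,\partial\Omega_k)$ is bounded.
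Since $\Omega$ is uniformly $C^2$ and $\lambda_k\to0$, after suitable rigid
motions the sets $\Omega_k$ converge locally in $C^2$ to $\R^n_+$. The
boundary $W^{2,1}_p$ estimates are then uniform as well. They give local
uniform convergence of $V_k$ and $\nabla V_k$ up to the boundary, along a
subsequence. The limit is a nontrivial solution of the Dirichlet or Neumann
problem for \eqref{lv0} in $\R^n_+\times\R$, again in contradiction with
Theorem~\ref{thm-liouv}.
\end{proof}

\section{Periodic solutions} \label{sec-ps}

Throughout this section the hypotheses of Theorem~\ref{thm-per} are in force.
They imply \eqref{hyp} for suitable $\eps_0,M_0,\omega_0$. The homotopy in
\cite{Q16} is designed to preserve the proportionality of components in the
limiting system. We do not need this property, and simply add a constant
source term.

\begin{proposition} \label{prop-large}
If $\lambda$ is a sufficiently large constant, then \eqref{lvh} with
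$h_1=h_2=\lambda$ has no $T$-periodic solution in $\Omega\times\R$.
\end{proposition}

\begin{proof}
Suppose that there are such solutions $U_k$ with $\lambda_k\to\infty$. Fix
$x_0\in\Omega$ and set
$$\rho_k:=\lambda_k^{-1/4},\qquad
V_k(y,s):=\rho_k^2U_k(x_0+\rho_ky,\rho_k^2s).$$
Then $V_k$ is time-periodic and solves a system of the form \eqref{lvh} with
$h_1=h_2=1$, in domains which exhaust $\R^n$. Its coefficients satisfy
\eqref{hyp} uniformly in $k$. By Theorem~\ref{thm-ub}(i) and periodicity,
$|V_k|\leq C$ at all points whose distance from the boundary is at least $1$.
Hence a subsequence converges to a bounded solution $(u,v)$ of
$$u_t-d_1\Delta u=u(c_1v-b_1u)+1,\qquad v_t-d_2\Delta v=v(c_2u-b_2v)+1$$
in $\R^n\times\R$, where $b_i,c_i$ are frozen at $(x_0,0)$.

By \eqref{bc} there are $\xi_1,\xi_2\in(0,1]$ with $c_1\xi_2\geq b_1\xi_1$
and $c_2\xi_1\geq b_2\xi_2$. Then $(\xi_1t,\xi_2t)$ is a subsolution of this
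cooperative system for $t\geq0$, and it vanishes at $t=0$. The comparison
principle gives $u\geq\xi_1t$ for all $t\geq0$, which is impossible for
bounded $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-per}]
Let ${\cal C}$ be the cone of nonnegative, continuous, $T$-periodic pairs on
$\overline\Omega\times\R$, with the supremum norm. For $U=(u,v)\in{\cal C}$
and $\lambda\geq0$, define ${\cal T}_\lambda U:=(\hat u,\hat v)$ as the
$T$-periodic solution of the linear Dirichlet problems
\begin{align*}
\hat u_t-d_1\Delta\hat u+(b_1u-a_1)\hat u&=c_1uv+\lambda,\\
\hat v_t-d_2\Delta\hat v+(b_2v-a_2)\hat v&=c_2uv+\lambda.
\end{align*}
To see that this is well defined, let $S_i(t,s)$ be the evolution operator of
the $i$-th left-hand side. It preserves positivity. Since
$b_1u,b_2v\geq0$, its norm in $L^\infty(\Omega)$ is at most
$Ce^{-(d_i\Lambda_1-\max a_i)(t-s)}$, with $C$ independent of $U$. The
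exponent is negative, so the unique periodic solution is
$$\hat u(t)=\int_{-\infty}^tS_1(t,s)(c_1uv+\lambda)(s)\,ds,$$
and likewise for $\hat v$. In particular, ${\cal T}_\lambda$ maps ${\cal C}$
into itself and
\begin{equation} \label{T}
\|{\cal T}_\lambda U\|_\infty\leq C(\|U\|_\infty^2+\lambda).
\end{equation}
By the $W^{2,1}_p$ estimates and uniqueness, the map
$(\lambda,U)\mapsto{\cal T}_\lambda U$ is continuous and compact. Its fixed
points are exactly the $T$-periodic solutions of the Dirichlet problem for
\eqref{lvh} with $h_1=h_2=\lambda$.

Let $i({\cal T}_\lambda,r)$ be the fixed point index of ${\cal T}_\lambda$ on
$\{U\in{\cal C}:\|U\|_\infty<r\}$ relative to ${\cal C}$; see \cite{Am}. If
$r>0$ is small, then \eqref{T} shows that $U\ne\tau{\cal T}_0U$ whenever
$\|U\|_\infty=r$ and $\tau\in[0,1]$. Hence $i({\cal T}_0,r)=1$.

By Proposition~\ref{prop-large}, there is $\lambda_0>0$ such that
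${\cal T}_{\lambda_0}$ has no fixed point. Theorem~\ref{thm-ub}(ii), applied
on the time interval $(0,\infty)$, and periodicity bound the fixed points of
${\cal T}_\lambda$ uniformly for $\lambda\in[0,\lambda_0]$. Thus
$i({\cal T}_0,R)=i({\cal T}_{\lambda_0},R)=0$ for large $R$.

It follows that ${\cal T}_0$ has a fixed point $U\ne0$. If one of its
components vanished identically, then $uv\equiv0$ and $U={\cal T}_0U=0$. So
both components are nontrivial. By the strong maximum principle and
periodicity, they are positive in $\Omega\times\R$.
\end{proof}

\end{document}
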